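\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cu}{\nabla\wedge}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
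\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}

\title[Corners that scatter every EM wave]{Penetrable corners that scatter every electromagnetic wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study time-harmonic electromagnetic (EM) scattering by a medium whose support has a corner. Liu and Xiao proved that a right corner scatters every incident field outside a class of ``inadmissible'' ones. We replace this restriction on the wave by conditions on the medium. A nonmagnetic right corner with $C^2$ permittivity scatters every wave, unless the second-order Taylor polynomial of the permittivity at the vertex belongs to an explicit sequence. Every member of this sequence occurs for a non-scattering medium that is nonmagnetic near the vertex. A related criterion holds when both parameters jump. We also treat all polyhedral corners, convex or not. If the medium is homogeneous near the vertex and its wave speed differs from that of the background, then every wave is scattered. In particular, no homogeneous dielectric polyhedron has a non-scattering frequency. The proofs combine higher-order expansions at the vertex, a uniqueness theorem for polynomial Stokes flows, and the invariant theory of reflection groups.
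\end{abstract}

\maketitle

\section{Introduction}

We consider the time-harmonic Maxwell system at a wavenumber $k>0$, in units for which the background permittivity and permeability equal $1$. The medium is described by a permeability $\mu\in L^\infty(\R^3)$ and a permittivity $\ep\in L^\infty(\R^3)$, which is complex if the medium conducts. Both equal $1$ outside a bounded open set $\Omega$, and $\R^3\setminus\overline\Omega$ is connected. An incident wave is a nontrivial solution of
\begin{equation}\label{eq:free}
\cu\bE^0=\ii k\bH^0,\qquad \cu\bH^0=-\ii k\bE^0
\end{equation}
in $\R^3$. The total field solves
\begin{equation}\label{eq:max}
\cu\bE=\ii k\mu\bH,\qquad \cu\bH=-\ii k\ep\bE,
\end{equation}
and the scattered field $(\bE-\bE^0,\bH-\bH^0)$ satisfies the Silver--M\"uller radiation condition. If its far-field pattern vanishes, then by Rellich's theorem it vanishes outside $\Omega$ (cf.\ \cite{CK}), and the medium is invisible to this wave. We ask when a corner of $\Omega$ makes this impossible for \emph{all} incident waves.

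For the Helmholtz equation with a jump in the refractive index, Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS} proved that right corners always scatter. Other corners, edges and cones were treated in \cite{PSV,EH}; see the survey \cite{CV}. When the leading coefficient jumps, the known results exclude certain waves or angles \cite{CX,KSS2}, and Dirichlet or Neumann eigenfunctions produce non-scattering corners \cite{KSS1,CHLX}. Planar right angles with constant coefficients, which model polarized EM waves, were analysed in \cite{HLZ,XH}.

For the full Maxwell system, Liu and Xiao \cite[Theorems 2.1 and 2.2]{LX} considered a right corner with $C^3$ parameters. They proved that it scatters every \emph{admissible} wave, meaning one whose lowest-order Taylor polynomial at the vertex avoids two particular forms, and they asked what happens to the remaining waves. Bl{\aa}sten, Liu and Xiao \cite{BLX} treated convex polyhedral corners, for H\"older continuous fields that do not vanish at the vertex.

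In this paper no condition is imposed on the wave. Admissibility cannot simply be deleted from \cite[Theorem 2.1]{LX}: we construct smooth non-scattering media with a right corner and with arbitrary positive values of $\ep$ and $\mu$ at the vertex. However, we show that non-scattering requires either equal wave speeds at the vertex, or a relation between $k$ and the second derivatives of the parameters there. For nonmagnetic right corners we determine this relation exactly. For media that are homogeneous near the vertex we classify all polyhedral corners.

The results are stated in Section~2, and the scattering theorems are proved in Section~3. The proofs do not use complex geometrical optics. They start with a blow-up at the vertex, a method used in this subject in \cite{KSS2}. The leading term of the blow-up only recovers the admissibility condition, so we continue the expansion for up to four more orders; this is justified in Section~4. The resulting overdetermined problems for polynomials are solved in Section~5. The non-scattering media are constructed in Section~6.

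\section{Electromagnetic scattering from a polyhedral corner}

\subsection{A local transmission problem}

Let $\K\subset\R^3$ be a connected set which is the interior of a finite union of closed convex polyhedral cones with vertex $\mathbf 0$. A \emph{face} of $\K$ is a plane $\Pi$ such that, near some point of $\Pi$, the set $\K$ is a half-space bounded by $\Pi$. We call $\K$ a \emph{polyhedral corner} if the normals of its faces span $\R^3$. The \emph{right corner} is the positive orthant.

Let $\Gr\subset O(3)$ be the group generated by the reflections in the faces. If $\Gr$ is infinite but not dense, then the identity component of its closure consists of the rotations about an axis. This axis is $\Gr$-invariant, so every normal is parallel or orthogonal to it. Hence \emph{$\Gr$ fails to be dense exactly when it is finite or one face is orthogonal to all the others}.

We assume that, near $\mathbf 0$, we have $\ep=\mu=1$ outside $\K$, and that $\ep$ and $\mu$ have nonzero limits $\ep_*$ and $\mu_*$ at $\mathbf 0$. All limits and Taylor expansions of the parameters are taken within $\K$. A Taylor expansion of order $\kappa$ has remainder $o(|\bx|^\kappa)$, and no regularity is needed away from the vertex. We always assume one of the following jump conditions, which include the two settings of \cite{LX}:
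\begin{itemize}
\item[(J1)] $\ep_*\ne1$ and $\mu=1+o(|\bx|^2)$;
\item[(J2)] $\ep_*\ne1$ and $\mu_*\ne1$.
\end{itemize}
The case in which only $\mu$ jumps is reduced to (J1) by the duality $(\bE,\bH,\ep,\mu)\mapsto(\bH,-\bE,\mu,\ep)$.

\begin{defn}\label{def}
The corner is \emph{transparent} if, in some ball centered at $\mathbf 0$, there are a nontrivial solution $(\bE^0,\bH^0)$ of \eqref{eq:free} and an $L^2$ solution $(\bE,\bH)$ of \eqref{eq:max} which coincide outside $\K$. Otherwise the corner \emph{always scatters}.
\end{defn}

Suppose that $\Omega$ coincides with $\K$ near $\mathbf 0$ and that the corner always scatters. Then every incident wave has a nonzero far-field pattern, whatever the rest of the medium is. Moreover, the free part $(\bE^0,\bH^0)$ of an interior transmission eigenfunction cannot be extended across the vertex as a nontrivial solution of \eqref{eq:free}, because gluing the extension to the other part would give fields as in Definition~\ref{def}. This is the form of the conclusion in \cite{LX}.

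\subsection{Statement of the main results}

Set
\[
\lambda_l:=\frac{k^2(\ep_*\mu_*-1)}{l+1},\qquad l\in\mathbb N .
\]

\begin{thm}\label{thm:right}
Let $\K$ be the right corner, let $\ep$ and $\mu$ have Taylor expansions of order $2$ at $\mathbf 0$, and let $\ep_*\mu_*\neq1$. Then the corner always scatters, unless the following holds for some odd $l\ge3$.
\begin{enumerate}
\item[(i)] In case \textup{(J1)},
\begin{equation}\label{eq:jet}
\ep(\bx)=\ep_*\bigl(1+\tfrac12\lambda_l|\bx|^2\bigr)+o(|\bx|^2).
\end{equation}
\item[(ii)] In case \textup{(J2)}, one of the parameters $\eta\in\{\ep,\mu\}$ satisfies
\[
\nabla\eta(\mathbf 0)=0,\qquad \sum_{j=1}^3w_j\bigl(\partial_j^2\eta(\mathbf 0)-\lambda_l\eta_*\bigr)=0
\]
for some numbers $w_j$ with $\Re w_j>0$. For real parameters, $\lambda_l\eta_*$ thus lies between the least and the greatest of the $\partial_j^2\eta(\mathbf 0)$.
\end{enumerate}
\end{thm}

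\begin{thm}\label{thm:poly}
A polyhedral corner always scatters in each of the following cases.
\begin{enumerate}
\item[(i)] $\Gr$ is dense in $O(3)$, or $\Gr$ is infinite and \textup{(J1)} holds.
\item[(ii)] $\ep_*\mu_*\ne1$ and $|\ep-\ep_*|+|\mu-\mu_*|=o(|\bx|^\kappa)$, where $\kappa=2$ if some two faces are orthogonal and $\kappa=4$ otherwise.
\end{enumerate}
\end{thm}

We call a function \emph{even} or \emph{odd} if it is even, respectively odd, under the reflection in every face. When $\Gr$ is finite, the product of the linear forms defining its mirrors is an odd harmonic polynomial. For the right corner, $x_3\Im(x_1+\ii x_2)^{l-1}$ is an odd harmonic polynomial for every odd $l\geq3$.

\begin{thm}\label{thm:ex}
Let $\K$ be a polyhedral corner and let $k,\ep_*,\mu_*>0$. Each of the following media is invisible to some entire incident wave.
\begin{enumerate}
\item[(i)] If $\Gr$ is not dense and $\ep_*\mu_*=1$: the homogeneous medium $(\ep_*,\mu_*)$ filling $\K\cap\{|\bx|<R\}$, for a suitable $R$.
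\item[(ii)] If there is a nonzero odd homogeneous harmonic polynomial of degree $l$: a medium with positive parameters $\ep=1+\phi_\ep\chi_\K$ and $\mu=1+\phi_\mu\chi_\K$, for suitable radial $\phi_\ep,\phi_\mu\in C_c^\infty(\R^3)$ such that \eqref{eq:jet} holds and $\mu=\mu_*$ in $\K$ near $\mathbf 0$.
\end{enumerate}
\end{thm}

The three theorems give two exact characterizations.

\begin{cor}
\textup{(a)} A polyhedral corner with constant positive parameters $(\ep_*,\mu_*)\neq(1,1)$ near the vertex is transparent if and only if $\ep_*\mu_*=1$ and $\Gr$ is not dense. In particular, a homogeneous dielectric polyhedron scatters every wave at every frequency.

\textup{(b)} A polynomial of degree at most $2$, with value $\ep_*\in(0,\infty)\setminus\{1\}$ at $\mathbf 0$, is the Taylor polynomial of $\ep$ at some transparent right corner with $\mu=1$ near the vertex if and only if it equals
\[
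\ep_*+\frac{k^2\ep_*(\ep_*-1)}{2(l+1)}|\bx|^2\quad\text{for some } l\in\{3,5,7,\dots\}.
\]
\end{cor}

\begin{rem}
By Theorem~\ref{thm:ex}, the hypothesis $\ep_*\mu_*\ne1$ cannot be dropped from Theorem~\ref{thm:poly}(ii), and $o(|\bx|^2)$ cannot be replaced by $O(|\bx|^2)$. The value $\kappa=4$ is used only when $\Gr$ is finite and no two faces are orthogonal. Up to rotation there are finitely many such corners, for example the obtuse vertex of the rhombic dodecahedron, and we do not know whether $\kappa=2$ suffices for them. The condition in Theorem~\ref{thm:right}(ii) is only claimed to be necessary for transparency. Finally, when $\mu_*=1$ the media in Theorem~\ref{thm:ex}(ii) are nonmagnetic near the vertex, but not everywhere.
\end{rem}

\section{Proofs of Theorems \ref{thm:right} and \ref{thm:poly}}

\subsection{Auxiliary results}

Let $\Pi$ be a plane through $\mathbf 0$, with unit normal $\nu$, linear form $\ell=\nu\cdot\bx$ and reflection $s$. A vector field is even or odd for $\Pi$ if $s\bV(s\bx)=\bV(\bx)$ or $s\bV(s\bx)=-\bV(\bx)$. The gradient and the divergence preserve parity, and the curl reverses it. The field is \emph{tangent} to $\Pi$ if $\nu\cdot\bV=0$ on $\Pi$, and \emph{normal} to $\Pi$ if $\nu\wedge\bV=0$ on $\Pi$. When no plane is named, these four words refer to all the faces. For mutually orthogonal planes, a field splits into components of definite parities, and each component inherits the property of being tangent or normal to these planes.

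\begin{lem}\label{lem:par}
The following hold for polynomials and polynomial fields.
\begin{enumerate}
\item[(i)] A harmonic divergence-free field is odd for $\Pi$ if it is normal to $\Pi$. It is even for $\Pi$ if it is tangent to $\Pi$ and its curl is normal to $\Pi$.
\item[(ii)] A divergence-free field that is even for $\Pi$ and vanishes on $\Pi$ is divisible by $\ell^2$.
\item[(iii)] If $\Delta^jU=0$ and $U$ is divisible by the square of a product $P$ of $j$ real linear forms, then $U=0$.
\end{enumerate}
\end{lem}

\begin{proof}
A harmonic polynomial with zero Dirichlet or Neumann data on $\Pi$ is odd or even, respectively. A divergence-free field normal to $\Pi$ has $\partial_\nu(\nu\cdot\bV)=0$ on $\Pi$. If a field is tangent and its curl is normal, its tangential components have zero Neumann data. These facts give (i) and (ii). Part (iii) is the argument of Brelot and Choquet \cite{BC}. We may take $U=P^2R$ homogeneous. On the unit sphere, $U$ is a sum of spherical harmonics of degrees greater than $\deg U-2j=\deg R$. Hence $\int_{\mathbb S^2}P^2|R|^2=0$.
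\end{proof}

Suppose now that the corner is transparent. The fields
\[
\bA=\bE-\bE^0,\quad \bB=\ep\bE-\bE^0,\quad \bC=\bH-\bH^0,\quad \bD=\mu\bH-\bH^0
\]
vanish outside $\K$ and satisfy, in a full ball,
\begin{equation}\label{eq:sys}
\cu\bA=\ii k\bD,\qquad\cu\bC=-\ii k\bB,\qquad\dv\bB=\dv\bD=0 .
\end{equation}
We write $\bV=o_n$ if $\|\bV\|_{L^2(|\bx|<r)}=o(r^{n+3/2})$ as $r\to0$. An \emph{expansion of order $n$} is an identity $\bV=\chi_\K\sum_{j\le n}\bV_j+o_n$, where $\bV_j$ is a homogeneous polynomial field of degree $j$, equal to zero if $j<0$. Cartesian components are written $V^{(j)}$. The next result is proved in Section~4.

\begin{prop}\label{prop:exp}
Let $\kappa\geq0$ be an integer.
\begin{enumerate}
\item[(i)] In case \textup{(J2)}, let $\ep,\mu$ have Taylor expansions of order $\kappa$, and let $N$ be the vanishing order of $(\bE^0,\bH^0)$ at $\mathbf 0$. Then $\bA,\bB,\bC,\bD$ have expansions of order $N+\kappa$, with no terms below degree $N$.
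\item[(ii)] In case \textup{(J1)}, let $\ep$ have a Taylor expansion of order $\kappa$, and let $N,M$ be the vanishing orders of $\bE^0,\bH^0$, so that $|M-N|\le1$. Then $\bA,\bB$ have expansions of order $\min(N+\kappa,M+3)$, with no terms below degree $N$. The fields $\bC,\bD$ have a common expansion of order $\min(N+\kappa+1,M+2)$, with no terms below degree $N+1$.
\end{enumerate}
The expansions satisfy \eqref{eq:sys} degree by degree. The terms $\bA_n,\bC_n$ are normal, and $\bB_n,\bD_n$ are tangent.
\end{prop}

Within these orders we may therefore compute in $\K$ with formal power series. In particular,
\begin{equation}\label{eq:curls}
\cu\bB=\nabla\ep\wedge\bE+\ii k(\ep\mu\bH-\bH^0),\qquad
\cu\bD=\nabla\mu\wedge\bH-\ii k(\ep\mu\bE-\bE^0).
\end{equation}

The next four propositions are proved in Section~5. All functions and fields in them are homogeneous polynomials.

\begin{prop}\label{prop:tan}
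Let $\bF,\bF'$ be harmonic divergence-free fields of the same degree, with $\bF$ even and $\bF'$ odd. Let $\bW$ be divergence-free and tangent, with $\cu\bW=\bF+\bF'$. Then $\bF=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] two faces are orthogonal;
\item[(ii)] $\Gr$ is finite and $\bW=\cu\bA$, where $\bA$ is divergence-free and normal.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:stokes}
If $\Delta\bD=\nabla p$, $\dv\bD=0$ and $\bD$ vanishes on the faces, then $\bD=0$.
\end{prop}

\begin{prop}\label{prop:edge}
Let $\Gr$ be finite, with no two faces orthogonal. Let $\bA$ be divergence-free and normal, and let $\bD=\cu\bA$ vanish on the faces. If $\cu\Delta\bD=\nabla\varphi$ with $\varphi$ odd and harmonic, then $\varphi=0$.
\end{prop}

\begin{prop}\label{prop:weights}
Let $\K$ be the right corner, let $\varphi\ne0$ be odd and harmonic, and let $Q=\sum q_jx_j^2$. If an odd, tangent, divergence-free field $\bW$ satisfies $\cu\bW=\nabla Q\wedge\nabla\varphi+\nabla f$, then $\sum w_jq_j=0$ for some $w_j$ with $\Re w_j>0$.
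\end{prop}

\subsection{The first terms of the expansions}\label{sec:first}

If $\varphi$ is harmonic and homogeneous of degree $l$, then
\begin{equation}\label{eq:rot}
\cu(\bx\wedge\nabla\varphi)=-(l+1)\nabla\varphi .
\end{equation}
Thus, if $\bE^0_N=\nabla\varphi$ and $l=N+1$,
\begin{equation}\label{eq:H}
\ii k(\ep_*\mu_*-1)\bH^0_{N+1}=-\lambda_l\,\bx\wedge\nabla\varphi+\text{a gradient}.
\end{equation}
When $\ep$ has a Taylor expansion of order $2$, we write
\[
\ep=\ep_*(1+\bb\cdot\bx+q(\bx))+o(|\bx|^2),\qquad Q=q-\tfrac12\lambda_l|\bx|^2,
\]
with $q$ a quadratic form. The diagonal part of $Q$ is denoted by $Q_d=\sum q_jx_j^2$.

\medskip
\noindent\textbf{Case (J2).}
The fields $\bA_N$ and $\bE^0_N$ are curl-free, the fields $\bB_N$ and $\bE^0_N$ are divergence-free, and $\bB_N=\ep_*\bA_N+(\ep_*-1)\bE^0_N$. So all three are gradients of harmonic polynomials, and the same holds for $\bC_N,\bD_N,\bH_N^0$. By Lemma~\ref{lem:par}(i),
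\begin{equation}\label{eq:lead}
\bA_N,\bC_N\text{ are odd},\qquad\bB_N,\bD_N\text{ are even}.
\end{equation}
These four fields are not all zero. We also record the identity
\begin{equation}\label{eq:alg}
(\ep-1)(\ep\mu\bE-\bE^0)=(\ep\mu-1)\bB-\ep(\mu-1)\bA .
\end{equation}

\medskip
\noindent\textbf{Case (J1).}
Here $\bD_n=\bC_n$ is divergence-free and vanishes on the faces, and $\Delta\bD_{n+1}=\ii k\cu\bB_n$. Suppose that $n\le N+\kappa$, that $M\ge n-1$, and that $\bD_j=0$ for $j\le n$. Then \eqref{eq:curls} gives
\begin{equation}\label{eq:St}
\Delta\bD_{n+1}=\ii k(\nabla\ep\wedge\bE)_{n-1}-k^2(\ep_*-1)\bH^0_{n-1}.
\end{equation}
The fields $\bH^0_{N-1}$ and $\bH^0_N$ are curl-free. Taking $n=N$ and using Proposition~\ref{prop:stokes}, we get $\bD_{N+1}=0$, and hence $\bB_N=0$ and $M\ge N$. Thus $\bE_N^0$ is a multiple of the curl-free normal field $\bA_N$, and
\begin{equation}\label{eq:phi}
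\ep_*\bE_N=\bE^0_N=\nabla\varphi,\qquad\varphi\ne0\text{ odd and harmonic of degree }l=N+1 .
\end{equation}
Now let $\kappa\geq2$. With $n=N+1$, equation \eqref{eq:St} reads
\begin{equation}\label{eq:St1}
\Delta\bD_{N+2}=\ii k\,\bb\wedge\nabla\varphi-k^2(\ep_*-1)\bH_N^0 .
\end{equation}
If $\bb=0$, Proposition~\ref{prop:stokes} gives $\bD_{N+2}=0$ and $M=N+1$. We may then take $n=N+2$, and \eqref{eq:H} yields
\begin{equation}\label{eq:St2}
\Delta\bD_{N+3}=\ii k\,\nabla Q\wedge\nabla\varphi+\nabla p,\qquad\Delta p=0 .
\end{equation}

\begin{rem}
For the right corner, even polynomials have even degree and odd ones have odd degree, and their gradients have the two inadmissible forms of \cite{LX}. So \eqref{eq:lead} and \eqref{eq:phi} already give Theorems 2.1 and 2.2 of \cite{LX}, for parameters that are merely continuous at the vertex.
\end{rem}

\subsection{Proof of Theorem \ref{thm:right}}

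Suppose that the right corner is transparent. We record parities for the three coordinate planes by a triple of signs, with $+$ for even. Every monomial of an odd polynomial has three odd exponents. In particular, the degree $l$ in \eqref{eq:phi} is odd and at least $3$, and no $\partial_j\varphi$ is constant.

\medskip
\noindent\textbf{Part I: case (J1).}
The $(-,+,+)$ component of $\bD_{N+2}$ is biharmonic by \eqref{eq:St1}, and is divisible by $x_2^2x_3^2$ by Lemma~\ref{lem:par}(ii). It vanishes by Lemma~\ref{lem:par}(iii). The corresponding component of \eqref{eq:St1} shows that $b_1\be_1\wedge\nabla\varphi$ is curl-free. Its curl is $-b_1\nabla\partial_1\varphi$, so $b_1=0$. In the same way $b_2=b_3=0$, and \eqref{eq:St2} holds.

The even component of $\bD_{N+3}$ is annihilated by $\Delta^3$ and is divisible by $(x_1x_2x_3)^2$, so it vanishes. Hence $\nabla Q_d\wedge\nabla\varphi$ is curl-free. With $g=\dv(\varphi\nabla Q_d)$, the $j$-th component of its curl is $-\partial_j(g-4q_j\varphi)$. As $g-4q_j\varphi$ is odd, we get $g=4q_j\varphi$ for each $j$. So the $q_j$ are equal. Then $g=(2l+6)q_1\varphi$, which forces $Q_d=0$.

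Suppose that $Q$ contains the monomial $x_1x_2$. A multiple $\bV$ of the $(-,-,+)$ component of $\bD_{N+3}$ then satisfies
\[
\Delta V^{(1)}=x_1\partial_3\varphi+\partial_1p',\qquad\Delta V^{(2)}=-x_2\partial_3\varphi+\partial_2p',\qquad \Delta p'=0.
\]
For $j=1,2$, the polynomial $V^{(j)}$ vanishes on the faces and is even in $x_j$ and $x_3$. So it is divisible by $x_j^2x_3^2$, as is $x_jx_3\varphi$. Since $\Delta^2(x_jx_3\varphi)=8\partial_j\partial_3\varphi$, Lemma~\ref{lem:par}(iii) gives $V^{(1)}=x_1x_3\varphi/4$ and $V^{(2)}=-x_2x_3\varphi/4$. Therefore
\[
2\partial_1p'=(x_3\partial_1-x_1\partial_3)\varphi,\qquad 2\partial_2p'=-(x_3\partial_2-x_2\partial_3)\varphi,
\]
and so $2x_3\partial_1\partial_2\varphi=(x_1\partial_2+x_2\partial_1)\partial_3\varphi$. This is impossible, because the left side has higher degree in $x_3$ than $\varphi$, and the right side has lower degree. The other mixed monomials are excluded in the same way. Thus $Q=0$, which is \eqref{eq:jet}.

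\medskip
\noindent\textbf{Part II: case (J2).}
By \eqref{eq:lead}, $\bH_N$ is the sum of an even and an odd field, so $\nabla\mu(\mathbf 0)\wedge\bH_N$ has no even component. By \eqref{eq:curls} and \eqref{eq:alg}, the curl of the odd component of $\bD_{N+1}$ equals $-\ii k\frac{\ep_*\mu_*-1}{\ep_*-1}\bB_N$. Proposition~\ref{prop:tan}(i) gives $\bB_N=0$, and dually $\bD_N=0$. After applying the duality if necessary, we may assume that \eqref{eq:phi} holds. The fields $\bH_N$ and $\bH_N^0$ are odd.

Let $\bW$ be the $(+,-,-)$ component of $\bB_{N+1}$. By \eqref{eq:curls}, $\cu\bW=b_1\be_1\wedge\nabla\varphi$. Hence $\bW+b_1\varphi\,\be_1=\nabla h$, where $h$ is odd in $x_2$ and $x_3$ and $\Delta h=b_1\partial_1\varphi$. Since $\bW$ is tangent, $h$ is divisible by $x_2^2x_3^2$. Lemma~\ref{lem:par}(iii) gives $h=0$, so $b_1=0$. In the same way $\bb=0$.

Finally, take the terms of degree $N+1$ in the first equation of \eqref{eq:curls}. The field $(\nabla\mu(\mathbf 0)\cdot\bx)\bH_N$ has no even component, and $\bH_{N+1}-\bH_{N+1}^0=\bC_{N+1}$ is a gradient because $\bB_N=0$. By \eqref{eq:H}, the curl of the odd component of $\bB_{N+2}$ is $\nabla Q_d\wedge\nabla\varphi$ plus a gradient. Since $2\ep_*q_j=\partial_j^2\ep(\mathbf 0)-\lambda_l\ep_*$, Proposition~\ref{prop:weights} completes the proof. \qed

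\subsection{Proof of Theorem \ref{thm:poly}}

Suppose that the corner is transparent.

(i) By Section~\ref{sec:first}, there is a nonconstant homogeneous harmonic polynomial that is even or odd. If $\Gr$ were dense, it would be invariant under all rotations, which is impossible. In case (J1), the polynomial $\varphi$ vanishes on all the $\Gr$-images of the faces. There are then only finitely many images, and as their normals span $\R^3$, the group $\Gr$ is finite.

(ii) By (i), $\Gr$ is not dense. So either two faces are orthogonal, or $\Gr$ is finite and $\kappa=4$. As the Taylor polynomials of the parameters are constant, all the terms $\bA_n,\bC_n$ are divergence-free.

In case (J1), we have $\bb=0$ and $Q=-\lambda_l|\bx|^2/2$. By \eqref{eq:St2} and \eqref{eq:rot}, $\bD_{N+3}$ is biharmonic and
\begin{equation}\label{eq:last}
\cu\Delta\bD_{N+3}=\ii k(l+1)\lambda_l\nabla\varphi\neq0 .
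\end{equation}
If two faces are orthogonal, the component of $\bD_{N+3}$ that is even for both still satisfies \eqref{eq:last}, but it vanishes by Lemma~\ref{lem:par}(ii) and (iii). Otherwise $\kappa=4$, so $\ii k\bD_{N+3}=\cu\bA_{N+4}$, and \eqref{eq:last} contradicts Proposition~\ref{prop:edge}.

In case (J2), equations \eqref{eq:curls}, \eqref{eq:alg} and the dual of \eqref{eq:alg} give
\[
\cu\bD_{n+1}=c_1\bB_n+c_2\bA_n,\qquad\cu\bB_{n+1}=c_3\bD_n+c_4\bC_n\qquad(n<N+\kappa),
\]
with nonzero constants $c_j$. Proposition~\ref{prop:tan}, applied to $\bD_{N+1}=(\ii k)^{-1}\cu\bA_{N+2}$, gives $\bB_N=0$. Dually $\bD_N=0$, and by duality we may assume $\bA_N\ne0$. Then $\cu\bD_{N+1}=c_2\bA_N$, so $\bD_{N+1}$ is nonzero and harmonic, and it is even by Lemma~\ref{lem:par}(i). The field $\bC_{N+1}$ is curl-free, divergence-free and normal, hence odd. Apply Proposition~\ref{prop:tan} to $\bB_{N+2}$, which equals $\ii k^{-1}\cu\bC_{N+3}$ when $\kappa=4$. It gives $\bD_{N+1}=0$, a contradiction. \qed

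\section{Expansions at the vertex}

\begin{lem}\label{lem:blow}
Let $n\ge-1$ be an integer, and let $a\in L^\infty$ have a limit $a_*\neq0$ at $\mathbf 0$ within $\K$. Let $\bV,\bF,\bF'$ be $L^2$ fields that vanish outside $\K$ and satisfy
\[
\dv(a\bV+\bF)=0,\qquad\cu\bV=\bF'
\]
in a ball centered at $\mathbf 0$. If $\bF=\chi_\K\bF_n+o_n$ and $\bF'=\chi_\K\bF'_{n-1}+o_{n-1}$, then $\bV=\chi_\K\bV_n+o_n$ for a homogeneous polynomial field $\bV_n$. If $\bF_n=\bF_{n-1}'=0$, then $\bV_n=0$.
\end{lem}

\begin{proof}
Let $B_r=\{|\bx|<r\}$. For every $\delta>0$ there is $C_\delta$ such that all $\bW\in L^2(B_1)$ vanishing outside $\K$ satisfy
\begin{equation}\label{eq:est}
\|\bW\|_{L^2(B_{1/2})}\le\delta\|\bW\|_{L^2(B_1)}+C_\delta\bigl(\|\cu\bW\|_{H^{-1}(B_1)}+\|\dv\bW\|_{H^{-1}(B_1)}\bigr).
\end{equation}
Otherwise there are $\bW_j$ of norm $1$ on $B_1$ and of norm greater than $\delta$ on $B_{1/2}$, whose curls and divergences tend to $0$ in $H^{-1}$. Any weak limit is harmonic and vanishes on an open set, so it is zero. For a cutoff $\zeta\in C_c^\infty(B_1)$, the fields $\zeta\bW_j$ and their curls and divergences then tend to $0$ in $H^{-1}(\R^3)$. By Plancherel's theorem $\zeta\bW_j\to0$ in $L^2$, a contradiction.

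Put $\bV^r(\bx)=r^{-n}\bV(r\bx)$ and $m(r)=\|\bV^r\|_{L^2(B_1)}$. As $r\to0$, we have $\cu\bV^r\to\chi_\K\bF'_{n-1}$ in $L^2(B_1)$, and
\[
\|\dv(a_*\bV^r+\chi_\K\bF_n)\|_{H^{-1}(B_1)}=o(1)\,(1+m(r)).
\]
With $\delta=2^{-n-4}$, estimate \eqref{eq:est} gives $m(r/2)\le m(r)/2+C$ for small $r$. So $m$ is bounded. Applying \eqref{eq:est} to $\bV^r-\bV^{r'}$, with $\delta$ arbitrarily small, we see that $\bV^r$ converges in $L^2(B_{1/2})$. By scaling it converges in $L^2_{\rm loc}(\R^3)$. The limit $\bW$ is homogeneous of degree $n$, vanishes outside $\K$, and satisfies
\[
\cu\bW=\chi_\K\bF_{n-1}',\qquad\dv(a_*\bW+\chi_\K\bF_n)=0 .
\]
If the two polynomials vanish, $\bW$ is harmonic in $\R^3$ and hence zero.

In general $\Delta\bW$ is a polynomial in $\K$, so $\bW$ is analytic there. Take a point near which $\K$ is a half-space bounded by a face $\Pi$. Near this point, the derivatives of $\bW$ of order $n+1$ parallel to $\Pi$ are curl-free and divergence-free, and they vanish on one side of $\Pi$. They therefore vanish near the point, and so throughout the connected set $\K$. Expressing $\partial_\nu^2$ through $\Delta$ and tangential derivatives, we find that all derivatives of sufficiently high order vanish in $\K$. Thus $\bW$ is a polynomial in $\K$.
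\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
Whenever the expansions exist, rescaling \eqref{eq:sys} shows, successively in $j$, that
\begin{equation}\label{eq:terms}
\cu(\chi_\K\bA_j)=\ii k\chi_\K\bD_{j-1},\qquad\dv(\chi_\K\bB_j)=0
\end{equation}
as distributions, and similarly for $\bC_j,\bD_j$. This gives the equations. It also gives the boundary conditions on an open subset of each face, and hence on the whole plane.

We construct the expansions by induction. All four fields are in $L^2$, so they are $o_{-2}$. Suppose that $\bA,\bB,\bD$ have expansions of order $n-1$ with no terms below degree $N$, and that $n\le N+\kappa$. Put
\[
\bV=\bA-\chi_\K\sum_{j<n}\bA_j,\qquad
\bF=\chi_\K\Bigl(\ep\sum_{j<n}\bA_j+(\ep-1)\bE^0-\sum_{j<n}\bB_j\Bigr).
\]
Then $\ep\bV+\bF=\bB-\chi_\K\sum_{j<n}\bB_j$. This field is divergence-free by \eqref{eq:terms}, and the identity also shows that $\bF=o_{n-1}$. Since $n\le N+\kappa$, Taylor expansion gives $\bF=\chi_\K\bF_n+o_n$. Moreover $\cu\bV=\ii k\chi_\K\bD_{n-1}+o_{n-1}$. Lemma~\ref{lem:blow} now extends the expansions of $\bA$ and $\bB$ to order $n$, and the new terms vanish if $n<N$. In case (J2), this step and its dual prove (i).

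In case (J1), the dual step at degree $n$ uses the expansion of $\bB$ of order $n-1$. For $n\le M+2$ we have $(\mu-1)\bH^0=o_n$. The step therefore gives $\bC_n=\bD_n=0$ for $n\le N$. As $M+2\le N+3$, it follows that $(\mu-1)\sum_{j<n}\bC_j=o_n$ for $n\le M+2$. So the dual step works for $n\le M+2$ and gives $\bC_n=\bD_n$. Alternating the two steps proves (ii).
\end{proof}

\section{Overdetermined problems for polynomials}

\subsection{Preliminaries}

We use the symmetric Fischer pairing $\langle U,P\rangle=(P(\partial)U)(\mathbf 0)$ and the norm $\|P\|^2=\langle P,\overline P\rangle$. Monomials are orthogonal, $\|\bx^\alpha\|^2=\alpha!$, and multiplication by $x_j$ is adjoint to $\partial_j$. In particular, a harmonic polynomial annihilates the multiples of $|\bx|^2$.

\begin{lem}\label{lem:pair}
Let $U$ be a biharmonic polynomial.
\begin{enumerate}
\item[(a)] If $U=0$ on $\Pi$ and $P$ is even for $\Pi$, then $2\langle U,P\rangle=\langle\Delta U,\ell^{-1}\partial_\nu P\rangle$.
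\item[(b)] If $\partial_\nu U=0$ on $\Pi$ and $P$ is odd for $\Pi$, then $2\langle U,P\rangle=\langle\Delta U,\partial_\nu(P/\ell)\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), write $P=P_0+|\bx|^2P_1+|\bx|^4R$, with $\partial_\nu P_0=\partial_\nu P_1=0$ and $R$ even for $\Pi$. Then $\langle U,P\rangle=\langle\Delta U,P_1\rangle$, and $\ell^{-1}\partial_\nu P\equiv2P_1$ modulo $|\bx|^2$. For (b), apply (a) to $\partial_\nu U$ and $P/\ell$.
\end{proof}

In cylindrical coordinates $(\rho,\theta,z)$, let $h_n^d(\rho,z)$ be the part of degree $d$ of the power series $e^{\ii z}I_n(\rho)$, where $I_n$ is the modified Bessel function. It is zero for $n>d$. For $0\le n\le d$ it vanishes to exact order $n$ on the axis, so these functions are linearly independent. The products $h_n^de^{\pm\ii n\theta}$ span the homogeneous harmonic polynomials of degree $d$. The Bessel recurrences give
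\begin{equation}\label{eq:bessel}
\begin{gathered}
\partial_zh_n^d=\ii h_n^{d-1},\qquad 2nh_n^d=\rho\,(h_{n-1}^{d-1}-h_{n+1}^{d-1}),\\
\rho\partial_\rho h_n^d=nh_n^d+2\sum_{j\ge1}(n+2j)h_{n+2j}^d .
\end{gathered}
\end{equation}

Three faces with independent normals, no two of them orthogonal, generate an irreducible group $\Gamma$. If $\Gamma$ is finite, we use the following facts \cite[Chapters 2 and 3]{Hum}. The group is $A_3$, $B_3$ or $H_3$, with $6$, $9$ or $15$ mirrors. Its invariant polynomials are freely generated by $|\bx|^2,J_1,J_2$, where $J_1,J_2$ are homogeneous of degrees $(d_1,d_2)=(3,4)$, $(4,6)$ or $(6,10)$. These three generators have no common complex zero other than $\mathbf 0$. The anti-invariant polynomials are the products of invariants with the Jacobian $\Theta$ of the generators.

\begin{lem}\label{lem:scalar}
Let $\Gr$ be finite, with no two faces orthogonal. Let $f$ be a harmonic polynomial, and let $U$ be a polynomial with $\Delta U=f$. Then $f=0$ if either
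\begin{enumerate}
\item[(a)] $f$ is even and $U=0$ on the faces, or
\item[(b)] $f$ is odd and $\partial_\nu U=0$ on the faces.
\end{enumerate}
\end{lem}

\begin{proof}
Choose faces $\Pi_1,\Pi_2,\Pi_3$ with independent normals, and let $\Gamma$ be their group. Expand $|\bx|^2$ in the three linear forms $\be\cdot\bx$, where $\be$ runs over the directions of the edges $\Pi_i\cap\Pi_j$. Any two edges lie in a common face. Hence $|\bx|^2=T_1+T_2+T_3$ with quadratic forms satisfying $\partial_{\nu_i}T_i=0$. Let $X$ be the $\Gamma$-average of the vector field $\sum T_i\ell_i^{-1}\partial_{\nu_i}$. It maps invariant polynomials to invariant polynomials and preserves degrees. We have $X|\bx|^2=2|\bx|^2$ and, as $d_1$ does not divide $d_2$,
\[
XJ_j\equiv a_jJ_j\pmod{|\bx|^2}
\]
for some constants $a_1,a_2$. Computing the divergence in the coordinates $(|\bx|^2,J_1,J_2)$ gives $\dv(\Theta X)=(2+a_1+a_2)\Theta$.

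Let $J=J_1^{n_1}J_2^{n_2}$. Take $P=J$ in case (a) and $P=\Theta J$ in case (b), and apply Lemma~\ref{lem:pair} to $\langle f,P\rangle=\sum_i\langle U,T_iP\rangle$. After averaging we obtain $2\langle f,J\rangle=\langle f,XJ\rangle$ and $2\langle f,\Theta J\rangle=\langle f,\dv(\Theta JX)\rangle$, respectively. Thus $\langle f,P\rangle=0$, provided that
\begin{equation}\label{eq:nonres}
n_1a_1+n_2a_2\ne2,\qquad(n_1+1)a_1+(n_2+1)a_2\neq0\qquad(n_1,n_2\ge0).
\end{equation}
Modulo $|\bx|^2$, the polynomial $\overline f$ is a combination of such $P$. So \eqref{eq:nonres} implies $f=0$, and it remains to verify \eqref{eq:nonres}.

\emph{The group $A_3$.} The mirrors are $x_i=\pm x_j$, and our three faces involve three different pairs of indices. We may take $T=x_3^2$ for the face $x_1=\pm x_2$, and cyclically. Then
\[
X=\sum_{\rm cyclic}x_3^2\,\frac{x_1\partial_1-x_2\partial_2}{x_1^2-x_2^2}.
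\]
With $J_1=x_1x_2x_3$ and $J_2=\sum x_j^4$ we find $(a_1,a_2)=(0,-4)$.

For the other two groups, take orthonormal coordinates $(\ell_i,y,z)$ in which $y=0$ is also a mirror, chosen compatibly on conjugate mirrors. In computing $X$ we may replace $T_i$ by its average over the stabilizer of $\Pi_i$. This average has the form $\alpha_i(y^2+z^2)+\beta_i(y^2-z^2)$, and taking traces gives $\sum\alpha_i=3/2$. We have $y^2+z^2\equiv-\ell_i^2$, and the $\Gamma$-average of $\ell_i\partial_{\nu_i}$ is $\frac13\bx\cdot\nabla$. So the terms with $\alpha_i$ contribute $-d_j/2$ to $a_j$.

\emph{The group $B_3$.} Our faces include a coordinate plane and a diagonal plane, and these meet in a coordinate axis, say the $x_3$-axis. The stabilizer of a coordinate plane contains a quarter turn, so its $\beta_i$ is always zero. The diagonal planes are all conjugate. Moving a multiple of $x_3^2$ between the two forms $T_i$, we can arrange $\sum\beta_i=0$. Then $(a_1,a_2)=(-2,-3)$.

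\emph{The group $H_3$.} Let $\tau=(1+\sqrt5)/2$. Up to signs and cyclic permutations, the $6$ fivefold axes are $(0,1,\tau)$, and the $10$ threefold axes are $(1,1,1)$ and $(0,\tau,\tau^{-1})$. All mirrors are conjugate to $x_1=0$. So the remaining part of $X$ is $\beta Y$, where $\beta=\sum\beta_i$ and $Y$ is the average of $(x_2^2-x_3^2)x_1^{-1}\partial_1$.

Let $\zeta\in\mathbb C^3\setminus\{0\}$ satisfy $\zeta\cdot\zeta=0$ and be orthogonal to one of these axes. It spans a simple eigenspace of the rotation about that axis, so $Y(\zeta)=h\zeta$ for some number $h$. Taking the product with $\overline\zeta$, we see that $h$ is the mean of $(\zeta_2^2-\zeta_3^2)\overline\zeta_1/(\zeta_1|\zeta|^2)$ over the orbit of $\zeta$. The orbit contains a multiple of $\overline\zeta$, so we may take real parts. Thus $h$ is the mean of
\[
\frac{(1+e_1^2)(e_2^2-e_3^2)}{2(1-e_1^2)}
\]
over the unit axes $(e_1,e_2,e_3)$ of the given order. This is $1/(3\sqrt5)$ for order $3$ and $-1/(3\sqrt5)$ for order $5$. Invariance under the rotation forces $J_2(\zeta)=0$, and so $J_1(\zeta)\ne0$, for order $3$. The reverse holds for order $5$. Hence
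\[
a_1=6\bigl(-\tfrac12+c\bigr),\qquad a_2=10\bigl(-\tfrac12-c\bigr),\qquad c=\frac{\beta}{3\sqrt5}.
\]
Condition \eqref{eq:nonres} follows if $c=1/6$ or $c$ is irrational, and we now show that this is always so.

Each edge $\Pi_i\cap\Pi_j$ is an axis of order $3$ or $5$, so some mirror through it interchanges $\Pi_i$ and $\Pi_j$. The forms $y^2-z^2$ on the three faces therefore agree on the edges, and they are the restrictions of a single quadratic form $S$. We have $\operatorname{tr}S=\sum\operatorname{tr}(ST_i)=2\beta$. Moreover $S$ is even for the interchanging mirror. Indeed, its odd part is a traceless multiple of $\ell_i\ell_j$, and $\nu_i\cdot\nu_j\ne0$.

Two of the three edges have the same order $s$. We may assume that they are $\be_\pm=(0,\cos\vartheta,\pm\sin\vartheta)$ in the face $x_1=0$, where $\cos2\vartheta=\sqrt5/3$ if $s=3$ and $\cos 2\vartheta=-1/\sqrt5$ if $s=5$. Then
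\[
S=x_2^2-x_3^2+2\beta x_1^2+2x_1\,\mathbf w\cdot\bx,\qquad w_1=0 .
\]
The interchanging mirrors at $\be_+$ and $\be_-$ make suitably oriented angles $\alpha,\alpha'\in\frac\pi s\mathbb Z\setminus\pi\mathbb Z$ with this face. With $\mathbf t=(0,-\sin\vartheta,\cos\vartheta)$, evenness of $S$ for these mirrors gives
\begin{gather*}
\mathbf w\cdot\be_+=-\tan\alpha\sin2\vartheta,\qquad \mathbf w\cdot\be_-=\tan\alpha'\sin2\vartheta,\\
\mathbf w\cdot\mathbf t=-\tfrac12\tan2\alpha\,(\cos2\vartheta+2\beta).
\end{gather*}
Since $\be_-=\cos2\vartheta\,\be_+-\sin2\vartheta\,\mathbf t$, we obtain
\[
2\beta=-\cos2\vartheta\tan^2\alpha+\frac{2\tan\alpha'}{\tan2\alpha}.
\]
For $s=3$ this is $-\sqrt5\pm2$. For $s=5$ we have $\tan^2\alpha=5\pm2\sqrt5$ and $\tan\frac{2\pi}5/\tan\frac\pi5=\sqrt5+2$, so $2\beta$ is one of $\sqrt5$, $\sqrt5\pm4$, $3\sqrt5\pm6$, $-\sqrt5\pm2$. In every case $c=1/6$ or $c$ is irrational.
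\end{proof}

\subsection{Proof of Proposition \ref{prop:tan}}

A constant even field is zero, so let $n=\deg\bF\geq1$. The curl of $\bF$ is curl-free, so $\cu\bF=-(n+1)\nabla\varphi$, with $\varphi$ odd and harmonic of degree $n$.

(i) Let the orthogonal faces be $x_1=0$ and $x_2=0$, and let $\bW'$ be the component of $\bW$ that is odd for both. Then $\cu\bW'=\bF$ and $\Delta\bW'=(n+1)\nabla\varphi$. For $j=1,2$, the polynomial $W'^{(j)}-\frac{n+1}2x_j\varphi$ is harmonic and divisible by $x_j^2$, so it is zero. The third component of $\cu\bW'=\bF$ now shows that
\[
\bV=\bF+\tfrac{n+1}2\,\bx\wedge\nabla\varphi
\]
is everywhere orthogonal to the common line of the two faces. As $\bV$ is even, it is also orthogonal to the $\Gr$-images of that line. If the line is $\Gr$-invariant, then $x_3=0$ is a face, and we can repeat the argument with another orthogonal pair. In either case $\bV$ is orthogonal to two independent directions, so $\bV=v\be$ for a constant vector $\be$.

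By \eqref{eq:rot}, $0=\be\cdot\cu\bV=-\frac12(n+1)(n+3)\,\be\cdot\nabla\varphi$. As $\varphi$ vanishes on a face transversal to $\be$, we get $\varphi=0$. Then $\bF=v\be$ is curl-free and divergence-free, hence constant, hence zero.

(ii) By (i), we may assume that no two faces are orthogonal. The polynomial $\bx\cdot\bA$ vanishes on the faces, and its Laplacian is $-\bx\cdot\bF-\bx\cdot\bF'$. Both terms are harmonic; the first is even and the second is odd. We remove the second by adding a multiple of the odd polynomial $|\bx|^2\,\bx\cdot\bF'$ to $\bx\cdot\bA$. Lemma~\ref{lem:scalar}(a) gives $\bx\cdot\bF=0$. Then $\bF-\bx\wedge\nabla\varphi$ is a homogeneous gradient with no radial component, so $\bF=\bx\wedge\nabla\varphi$.

On a face, $\bW$ is tangent and $\bF'$ is normal. Hence, on a face,
\[
\partial_\nu(\bx\cdot\bW)=(\cu\bW)\cdot(\nu\wedge\bx)=-|\bx|^2\partial_\nu\varphi .
\]
So $U=\bx\cdot\bW+|\bx|^2\varphi$ has zero Neumann data, and
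\[
\Delta U=(n+2)(n+3)\varphi-\bx\cdot\cu\bF' .
\]
The last term is even and harmonic, and we remove it in the same way as before. Lemma~\ref{lem:scalar}(b) gives $\varphi=0$, so $\bF=0$. \qed

\subsection{Proof of Proposition \ref{prop:stokes}}

Choose faces $\Pi_1,\Pi_2,\Pi_3$ with independent normals. As $\bD$ is divisible by $\ell_1\ell_2\ell_3$, we may assume $n=\deg\bD\ge3$. The pressure $p$ is harmonic, and so is $\bW=\bx p-2\bD$, as in the classical Papkovich--Neuber representation. Put $v_i=\nu_i\cdot\bW$. Since $\dv\bD=0$, we have $\partial_{\nu_i}(\nu_i\cdot\bD)=0$ on $\Pi_i$. Thus $\partial_{\nu_i}v_i=p$ there, and
\begin{equation}\label{eq:vv}
v_i=0,\qquad v_j=\ell_j\,\partial_{\nu_i}v_i\qquad\text{on }\Pi_i .
\end{equation}
Use cylindrical coordinates about $\Pi_i\cap\Pi_j$, with $\ell_i=\rho\sin\theta$ and $\ell_j=\rho\sin(\theta-\theta_0)$. Write
\[
v_i=\sum_{m\geq1} c_mh_m^n\sin m\theta,\qquad v_j=\sum_{m\geq1} c_m'h_m^n\sin m(\theta-\theta_0).
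\]
Condition \eqref{eq:vv} on the two faces becomes
\[
c'_m\sin m\theta_0=mc_m\sin\theta_0,\qquad c_m\sin m\theta_0=mc'_m\sin\theta_0 .
\]
For $m\ge2$ we have $|\sin m\theta_0|<m|\sin\theta_0|$, so $c_m=c'_m=0$. Hence $v_i/\ell_i$ is invariant under rotations about $\Pi_i\cap\Pi_j$. There are two choices of $j$, so $v_i$ is a multiple of $\ell_i|\bx|^{n-1}$. This function is not harmonic, so $v_i=0$. Thus $\bW=0$. Then $(n+2)p=\dv\bW=0$, and $\bD=0$. \qed

\subsection{Proof of Proposition \ref{prop:edge}}

Suppose that $\varphi\ne0$, and choose three faces with independent normals, with group $\Gamma$. Some two of them generate a dihedral group with $s\in\{3,5\}$ mirrors. Indeed, the only other possibility is $s=4$, which occurs only between a coordinate plane and a diagonal plane of $B_3$. Take the common line of these two faces as the axis of $z=x_3$. At least $3$ mirrors of $\Gamma$ do not contain this axis, and $10$ do not if $s=5$. The polynomial $\varphi$ is divisible by their linear forms, so its degree in $z$ is at least $2s-3$.

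From now on we use only these two faces. Measure $\theta$ from the mirror that interchanges them. The faces are then $\theta=\pm\alpha$, where $\alpha=\frac\pi3$ if $s=3$, and $\alpha\in\{\frac\pi5,\frac{2\pi}5\}$ if $s=5$. The equations and the boundary conditions on these faces are preserved by $\partial_z$ and by taking parity components for the planes $\theta=0$ and $z=0$. So we may assume that $\varphi$ has degree exactly $2s-3$ in $z$, and that $\varphi$ and $\bA$ are odd for both of these planes.

Let $l=\deg\varphi$. Then $\varphi$ is a combination of the $h_n^l\sin n\theta$ for which $s$ divides $n$ and $l-n$ is odd and at most $2s-3$. The only such index is $m=l-2s+3$, and $m\geq s$. Since $\cu(\be_3\wedge\nabla\psi)=-\nabla\partial_z\psi$ for harmonic $\psi$, we have after scaling
\begin{equation}\label{eq:wedge}
\Delta\bD=\be_3\wedge\nabla\psi+\nabla p,\qquad\psi=h_m^{l+1}\sin m\theta,\qquad p=\sum_{n\equiv m\ (2)}p_nh_n^{l+1}\cos n\theta .
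\end{equation}

\emph{Step 1: a constraint coming from $\bA$.} Since $\Delta\bA=-\cu\bD$,
\[
\Delta\bigl(2A^{(3)}+x_1D^{(2)}-x_2D^{(1)}\bigr)=\partial_\theta p+\rho\partial_\rho\psi .
\]
The polynomial in parentheses vanishes on both faces. The equation $\Delta R=\rho\partial_\rho\psi$ has a homogeneous polynomial solution whose dependence on $\theta$ is the factor $\sin m\theta$, and this solution also vanishes on both faces. Subtracting it, we obtain a polynomial $U$ of degree $l+3=m+2s$ which is odd in $\theta$, vanishes for $\theta=\alpha$, and solves $\Delta U=\partial_\theta p$. For harmonic $u$ we have $\Delta(\rho\partial_\rho u)=-2\partial_z^2u$. Therefore
\[
U=-\frac12\sum np_n\,\rho\partial_\rho h_n^{l+3}\sin n\theta+\sum c_nh_n^{l+3}\sin n\theta .
\]
Let $n'\in\{m,m+2s\}$, so that $\sin n'\alpha=0$. By \eqref{eq:bessel}, the coefficient of $h^{l+3}_{n'}$ in $U|_{\theta=\alpha}$ is $-n'\sum_{n<n'}np_n\sin n\alpha$. Both coefficients vanish, so
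\begin{equation}\label{eq:obs}
\sum_{m<n<m+2s}np_n\sin n\alpha=0 .
\end{equation}

\emph{Step 2: computation of the pressure.} Let $\nu$ be the normal with $\ell=\rho\sin(\theta-\alpha)$. By \eqref{eq:wedge},
\[
v=\ell p+\rho\cos(\theta-\alpha)\,\psi-2\nu\cdot\bD
\]
is harmonic. It vanishes for $\theta=\alpha$ and is even in $z$. So $v=\sum v_nh_n^{l+2}\sin n(\theta-\alpha)$, where here and in the next two sums $n\equiv m+1\pmod 2$. As in the proof of Proposition~\ref{prop:stokes},
\begin{equation}\label{eq:two}
\partial_\theta v=\rho\,(p+\partial_\theta\psi)\ \text{ for }\theta=\alpha,\qquad v=-\rho p\sin2\alpha\ \text{ for }\theta=-\alpha .
\end{equation}
By \eqref{eq:bessel}, $\rho h_m^{l+1}=2\sum_{n>m}nh_n^{l+2}$. Put $g=2m\cos m\alpha\neq0$. The first condition in \eqref{eq:two} gives
\[
\rho p|_{\theta=\pm\alpha}=\sum nt_nh_n^{l+2},\qquad\text{where } t_n=v_n-g\text{ for }n>m .
\]
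Using \eqref{eq:bessel} again, $2p_n\cos n\alpha=t_{n+1}-t_{n-1}$ for the indices $n$ in \eqref{eq:obs}. The second condition in \eqref{eq:two} gives $v_n\sin2n\alpha=nt_n\sin2\alpha$. Hence, for odd $j$ with $1\le j\le 2s-1$,
\[
t_{m+j}=\frac{g\,u_j}{m+j-u_j},\qquad u_j=\frac{\sin2j\alpha}{\sin2\alpha}.
\]
Twice the left side of \eqref{eq:obs} is therefore
\[
\Sigma=\sum_{j=1}^{s-1}(m+2j)\tan(2j\alpha)\,(t_{m+2j+1}-t_{m+2j-1}).
\]

For $s=3$ we have $(u_1,u_3,u_5)=(1,0,-1)$, and
\[
\Sigma=2\sqrt3\,g\Bigl(\frac1m+\frac1{m+6}\Bigr)\neq0 .
\]
For $s=5$ we have $(u_1,u_3,\dots,u_9)=(1,u,0,-u,-1)$ with $u=(1\pm\sqrt5)/2$, and $\tan4\alpha=u^3\tan2\alpha$. With $L=m+5$, this gives
\[
\Sigma=-4gL\tan2\alpha\,\Bigl(\frac1{L^2-25}+\frac{4u+2}{L^2-(u+2)^2}\Bigr).
\]
The expression in parentheses is positive, because $4u+2>-1$ and $(u+2)^2<25$. In both cases \eqref{eq:obs} fails, a contradiction. \qed

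\subsection{Proof of Proposition \ref{prop:weights}}

Let $l=\deg\varphi$, and put
\[
\bV=\bW+\varphi\nabla Q,\qquad g=\dv\bV=2\sum_iq_i(x_i\partial_i\varphi+\varphi),\qquad u=\Delta g=4\sum_iq_i\partial_i^2\varphi .
\]
Then $\cu\bV=\nabla f$, so $\Delta\bV=\nabla g$. The polynomial $Z_j=x_jg-2V^{(j)}$ is divisible by $x_j^2$, and $\Delta Z_j=x_ju$. So $Z_j$ is divisible by $x_j^3$. Consequently $U_j=2\partial_jZ_j-\frac12x_j^2u$ is divisible by $x_j^2$. Direct computation gives
\[
\Delta U_j=u,\qquad\sum_jU_j=2(l+1)g-\tfrac12|\bx|^2u .
\]
Pair the last identity with $\overline\varphi$ and use Lemma~\ref{lem:pair}(b). The result is $\sum w_iq_i=0$, where
\[
w_i=2(l+1)\bigl(\|\partial_i\varphi\|^2+\|\varphi\|^2\bigr)-\sum_{j=1}^3\langle\partial_i^2\varphi,\partial_j(\overline\varphi/x_j)\rangle .
\]
Comparing monomials, we have $\|\partial_i^2\varphi\|\le\sqrt l\,\|\partial_i\varphi\|$ and $\|\partial_j(\varphi/x_j)\|\le\|\varphi\|$. So the last sum has modulus at most $\frac32\sqrt l\,(\|\partial_i\varphi\|^2+\|\varphi\|^2)$, and $\Re w_i>0$. \qed

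\section{Proof of Theorem \ref{thm:ex}}

Let $P\neq0$ be a homogeneous harmonic polynomial of degree $l\ge1$. Put $r=|\bx|$, $\hat\bx=\bx/r$, $Y=P/r^l$ and $\psi(r)=rj_l(kr)$, where $j_l$ is the spherical Bessel function. The multipole field $\bM=j_l(kr)\,\bx\wedge\nabla Y$ is an entire solution of $\cu\cu\bM=k^2\bM$ (cf.\ \cite{CK}), and
\begin{equation}\label{eq:M}
\cu\bM=-k^2\psi Y\hat\bx-\nabla(\psi'Y),\qquad\psi\,\hat\bx\wedge(\cu\bM)=-\psi'\bM .
\end{equation}
In both parts the total field will be $(\bE,\bH)=(\bE^0/\ep,\bH^0)$. It equals the incident field outside the medium and satisfies the second equation in \eqref{eq:max}. So only the first equation has to be checked.

(i) This is the Maxwell version of the cavity-mode construction in \cite{KSS1,CHLX}. Since $\Gr$ is finite or preserves an axis, it has a non-radial invariant polynomial. The expansion of this polynomial in spherical harmonics provides an even $P$. Take $\bE^0=\bM$ and $\bH^0=(\ii k)^{-1}\cu\bM$, and choose $R>0$ with $j_l(kR)=0$. The field $\bE^0$ is odd, hence normal to the faces, and it vanishes for $r=R$. So $\bE$ has no tangential jump. Inside the medium, $\cu\bE=\ii k\bH^0/\ep_*=\ii k\mu_*\bH$.

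(ii) Let $P$ be odd, and take $\bH^0=\bM$ and $\bE^0=\ii k^{-1}\cu\bM$. Again $\bE^0$ is odd, so $\bE$ has no tangential jump across $\partial\K$. Let $R$ be the first positive zero of $\psi'$. By \eqref{eq:M}, radial parameters give $\cu(\bE^0/\ep)=\ii k\mu\bH^0$ for $r<R$ provided that
\begin{equation}\label{eq:ode}
(\log\ep)'=k^2(\ep\mu-1)\,\psi/\psi' .
\end{equation}
Near $0$, the function $\psi/\psi'=r/(l+1)+O(r^3)$ is odd and analytic. It is positive on $(0,R)$, and its integral diverges at $R$.

Let $\tilde\ep$ be the local solution of \eqref{eq:ode} with $\mu=\mu_*$ and $\tilde\ep(0)=\ep_*$. It is even and analytic, and it satisfies \eqref{eq:jet}. Choose a smooth positive function $n(r)$ that equals $\mu_*\tilde\ep$ near $0$, equals $1$ in a neighborhood of $[R,\infty)$, and satisfies
\[
\log\ep_*+k^2\int_0^R(n-1)\frac\psi{\psi'}\,dr=0 .
\]
This is possible because the functions $n$ with the first two properties form a convex set, on which the integral is unbounded above and below. For the latter, take $n=1/2$ on an interval reaching almost to $R$. Define, in $\K$,
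\[
\ep(r)=\ep_*\exp\Bigl(k^2\int_0^r(n-1)\frac\psi{\psi'}\,dt\Bigr),\qquad\mu=\frac n\ep ,
\]
where the integrand is zero wherever $n=1$. These are smooth positive radial functions satisfying \eqref{eq:ode}. They equal $(\tilde\ep,\mu_*)$ near $0$ and $(1,1)$ in a neighborhood of $[R,\infty)$. Hence $(\bE,\bH)$ solves \eqref{eq:max} in $\R^3$, and the scattered field has compact support. \qed

\end{document}
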